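\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{An Induced Menger Theorem for Two Paths\\ with Dominated Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two paths are anticomplete if they are disjoint and no edge joins them.
We prove that there is an absolute constant $c$ such that any two vertex sets $A$ and $B$ of a finite graph are either joined by two anticomplete paths or separated by the closed neighborhoods of at most $c$ vertices.
This is the two-path case of the induced Menger problem with the optimal radius one, and it needs no sparsity assumption.
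Earlier results separated $A$ from $B$ by a ball of large constant radius.
In graphs of maximum degree $\Delta$ we obtain a separator of size $\OO(\Delta)$.
This is optimal up to the constant, and for two paths it answers a question of Gartland, Korhonen, and Lokshtanov.
We also show that the theorem fails for countably infinite graphs.
The case of three or more paths is left open.
\end{abstract}

\section{Introduction}
By Menger's theorem~\cite{menger}, vertex sets $A$ and $B$ that are not joined by $k$ disjoint paths can be separated by fewer than $k$ vertices.
An induced version of this theorem should supply a simple separator already when there are no $k$ pairwise \emph{anticomplete} paths, that is, disjoint paths with no edges between them.
Such a duality can only be expected to be approximate, since the existence of two anticomplete paths is NP-complete to decide~\cite{bienstock}.

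Two kinds of separators have been obtained.
Gartland, Korhonen, and Lokshtanov~\cite{gkl} and Hendrey, Norin, Steiner, and Turcotte~\cite{hnst} found separators of size $k\cdot f(\Delta)$ in graphs of maximum degree $\Delta$, where $f$ is exponential in a polynomial of $\Delta$.
The first group asked how far $f$ can be lowered, and pointed out that it might be linear.
They also constructed $2$-degenerate graphs with many disjoint $(A,B)$-paths but no two anticomplete ones, so in general the size of the separator cannot be bounded even for $k=2$.

For arbitrary graphs, Albrechtsen, Huynh, Jacobs, Knappe, and Wollan~\cite{ahjkw} and Georgakopoulos and Papasoglu~\cite{gp} proved that if there are no two anticomplete $(A,B)$-paths, then a ball of constant radius separates $A$ from $B$.
The radius in~\cite{ahjkw} is $258$.
This gives no information on graphs of small diameter, and the resulting bound on the size of the separator is a polynomial of large degree in $\Delta$.

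A statement that would strengthen both kinds of results asks for a separator that is \emph{dominated} by few vertices.

\begin{question}
\label{que:main}
Is there a function $g$ such that every finite graph $G$ with $A,B\subseteq V(G)$ has either $k$ pairwise anticomplete $(A,B)$-paths, or a set $X$ of at most $g(k)$ vertices whose closed neighborhood $N[X]$ separates $A$ from $B$?
\end{question}

We do not claim this question as new.
It belongs to the program of Gartland and Lokshtanov~\cite{gartland}, in which dominated separators take the place of small separators; see~\cite{cmpr} for a recent account.
Theorems of this form are known for $A$-paths~\cite{hj} and for long holes and long thetas~\cite{cmprr}.
For $(A,B)$-paths, we know of no earlier answer for any $k\ge2$.
Our main result is the answer for $k=2$.

\begin{theorem}
\label{the:main}
There is a constant $c$ with the following property.
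If $G$ is a finite graph and $A,B\subseteq V(G)$, then $G$ has either two anticomplete $(A,B)$-paths, or a set $X$ of at most $c$ vertices such that $N[X]$ is an $(A,B)$-separator.
\end{theorem}

The proof gives $c=125000$, which we have not tried to optimize.
Cliques show that $N[X]$ cannot be replaced by $X$, and an example in~\cite{ahjkw} shows that $c=1$ does not suffice.

The proof uses the theorem of~\cite{ahjkw} to find two routes from $A$ to $B$ that are far apart except near a sequence of separating balls.
As in~\cite{ahjkw,nss1}, the two paths are then assembled from overlapping detours.
Our detours, however, have to run \emph{through} the balls, where each of them can be adjacent to the short path by which another one is attached.
We can choose either of two detours to avoid the attachment of the other, but we need both conditions at once.
The new step breaks this circularity by choosing a detour that touches as few geodesics of a certain ball as possible.
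It is similar in spirit to the minimal choices made in proofs of colorful Helly theorems, for instance in~\cite{pyz}.

In the construction of~\cite{gkl}, the many disjoint paths all pass through the closed neighborhood of one vertex.
Theorem~\ref{the:main} shows that, up to a constant factor, every obstruction to two anticomplete paths has this feature.
It also gives the linear bound suggested in~\cite{gkl} when $k=2$.

\begin{theorem}
\label{the:degree}
Let $G$ be a finite graph of maximum degree $\Delta$, and let $A,B\subseteq V(G)$ be sets that are not joined by two anticomplete paths.
Then, with $c$ as in Theorem~\ref{the:main},
\begin{enumerate}
\item for any $t\ge1$ paths between $A$ and $B$, disjoint or not, the closed neighborhood of some vertex meets at least $t/c$ of them, and
\item there is an $(A,B)$-separator with at most $c(\Delta+1)$ vertices.
\end{enumerate}
\end{theorem}

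Menger's theorem for finite $k$ holds in infinite graphs as well.
Theorem~\ref{the:main} does not, so its proof has to use finiteness in an essential way.

\begin{theorem}
\label{the:infinite}
For every positive integer $m$ there are a countable graph $G_m$ and sets $A,B\subseteq V(G_m)$ such that no two $(A,B)$-paths are anticomplete, and $N[X]$ is not an $(A,B)$-separator for any set $X$ of at most $m$ vertices.
\end{theorem}

We were not able to settle Question~\ref{que:main}, or the linear bound in $\Delta$, for $k\ge3$.
One obstacle is that the theorem of~\cite{ahjkw} on far apart paths has no analogue for three paths, as shown by Nguyen, Scott, and Seymour~\cite{nss1,nss4}.

\section{Preliminaries}
Graphs are finite except in Section~\ref{sec:infinite}.
We write $[n]=\{1,\ldots,n\}$, so $[0]=\emptyset$, and we often identify a path with its vertex set.
For $X\subseteq V(G)$, the set $N^r[X]$ consists of the vertices at distance at most $r$ from $X$, and $N[X]=N^1[X]$.
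Two vertex sets \emph{touch} if they intersect or some edge has one end in each.
Otherwise they are \emph{anticomplete}.
A vertex set is \emph{connected} if it induces a connected subgraph.

An \emph{$(A,B)$-path} has its first vertex in $A$ and its last vertex in $B$.
An \emph{$(A,B)$-separator} is a vertex set that meets all $(A,B)$-paths.
Besides Menger's theorem, we use only the following result.

\begin{theorem}[Albrechtsen, Huynh, Jacobs, Knappe, and Wollan~{\cite[Theorem~2]{ahjkw}}]
\label{the:coarse}
Let $G$ be a graph, $Y,Y'\subseteq V(G)$, and $d\ge1$ an integer.
Then there are either two $(Y,Y')$-paths at distance at least $d$ from each other, or a vertex $z$ such that $N^{129d}[z]$ is a $(Y,Y')$-separator.
\end{theorem}

\section{Finite graphs}
This section contains the proof of Theorem~\ref{the:main}.
We set
\[r=2\cdot129\cdot5=1290,\qquad D=3r,\qquad c=125000.\]

We first move $A$ and $B$ away from the rest of the graph.
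For each $a\in A$, attach a new path of length $4D$ to $a$, and replace $a$ in $A$ by the far end of this path.
Do the same for $B$.
Two anticomplete $(A,B)$-paths of the new graph restrict to two such paths of the old graph.
If $N[X]$ is a separator in the new graph, then replacing each new vertex of $X$ by the old vertex to which its path is attached gives a set whose closed neighborhood is a separator in the old graph.
It therefore suffices to treat the new graph, which we call $G$ from now on.
We assume that
\begin{equation}
\label{eq:large}
\text{for every $X\subseteq V(G)$ with $|X|\le c$, some $(A,B)$-path is anticomplete to $X$,}\tag{$*$}
\end{equation}
and we will find two anticomplete $(A,B)$-paths.

Let $P$ be a shortest $(A,B)$-path.
Call $p\in P$ a \emph{cut point} if $N^r[p]$ is an $(A,B)$-separator.
A cut point $p$ has distance more than $3D$ from $A\cup B$, since otherwise $N^r[p]$ is a separator with at most $2r+1$ vertices, contrary to~\eqref{eq:large}.
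Choose a maximal set of cut points with pairwise distances at least $D$.
Let $z_1,\ldots,z_q$ be its elements in their order on $P$.
We call them the \emph{centers}, and we call the sets $Z_i=N^r[z_i]$ the \emph{balls}.
Put also $Z_0=A$ and $Z_{q+1}=B$.
The sets $Z_0,\ldots,Z_{q+1}$ are pairwise anticomplete, and they order the graph linearly.

\begin{lemma}
\label{lem:position}
There is a function $\pi\colon V(G)\to\{0,\frac12,1,\ldots,q+1\}$ such that $\pi^{-1}(i)=Z_i$ for $i=0,\ldots,q+1$, and $|\pi(u)-\pi(v)|\le\frac12$ for every edge $uv$.
\end{lemma}
\begin{proof}
For $i\in[q]$, let $L_i$ be the set of vertices reachable from $A$ in $G- Z_i$.
If $1\le j<i$, then $Z_j$ together with the part of $P$ before $z_j$ is connected, meets $A$, and avoids $Z_i$.
Thus $Z_j\subseteq L_i$.
If $j>i$, then in the same way each vertex of $Z_j$ can reach $B$ in $G- Z_i$, so $Z_j\cap L_i=\emptyset$.
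Hence we have a chain
\[A\subseteq L_1\subseteq L_1\cup Z_1\subseteq L_2\subseteq\cdots\subseteq L_q\cup Z_q\subseteq V(G)\setminus B\subseteq V(G).\]
The closed neighborhood of each member is contained in the next member, because $N[L_i]\subseteq L_i\cup Z_i$ and the sets $Z_i$ are pairwise anticomplete.
Let $\pi$ be $0$ on $A$ and $\frac12,1,\ldots,q+1$ on the successive differences of the chain.
\end{proof}

We call $\pi(v)$ the \emph{position} of $v$.
A connected set contains vertices of every position between its smallest and its largest one.

We next join consecutive centers.
For $0\le i\le q$, we say that \emph{gap} $i$ is \emph{short} if $1\le i<q$ and $\dist(z_i,z_{i+1})\le3D$, and \emph{long} otherwise.
Put $Y_0=A$, $Y_{q+1}=B$, and $Y_i=N^D[z_i]$ for $i\in[q]$.

\begin{lemma}
\label{lem:lanes}
If gap $i$ is long, then there are two $(Y_i,Y_{i+1})$-paths at distance at least $5$ from each other.
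\end{lemma}
\begin{proof}
Otherwise Theorem~\ref{the:coarse} gives a $(Y_i,Y_{i+1})$-separator $S=N^{r/2}[z]$.
Every $(A,B)$-path meets both $Y_i$ and $Y_{i+1}$, so $S$ is an $(A,B)$-separator.
The path $P$ has a subpath from $Y_i$ to $Y_{i+1}$ whose vertices have distance at least $D$ from all centers.
Let $p$ be a vertex of $S$ on this subpath.
Then $S\subseteq N^r[p]$, so $p$ is a cut point.
This contradicts the maximality of the set of centers.
\end{proof}

For each long gap $i$, fix two such paths that meet $Y_i\cup Y_{i+1}$ only in their ends, and call them the \emph{lanes} of the gap.
For $j\in\{i,i+1\}\cap[q]$, a lane has distance exactly $D$ from $z_j$, attained at its end in $Y_j$.
Fix a shortest path from that end to $z_j$, and call it a \emph{link} between the lane and $z_j$.
A short gap $i$ has no lanes and a single link, the subpath of $P$ between $z_i$ and $z_{i+1}$.
The links of any one gap contain at most $4(D+1)$ vertices in total.
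The \emph{frame} $H$ is the union of all lanes and links.
It contains all centers.

The \emph{nodes} are the centers, the lanes, and the two \emph{terminals} $A$ and $B$.
A lane of gap $i$ has position $i+\frac12$, and the terminals have positions $0$ and $q+1$.
Let $K$ be the graph on the nodes that has an edge for each link, an edge from $A$ to each lane of gap $0$, and an edge from each lane of gap $q$ to $B$.
The \emph{hull} of a center $z_i$ is $Z_i$, and the hull of a lane $M$ is $N[M]$.

\begin{lemma}
\label{lem:frame}
The following hold.
\begin{enumerate}
\item All vertices of the links of gap $i$, and of the sets $N^2[M]$ for lanes $M$ of gap $i$, have positions in $[i,i+1]$.
\item The sets $N^2[M]$, over all lanes $M$, are pairwise disjoint and anticomplete to all balls.
\item The hulls are pairwise anticomplete. A link touches only the hulls of its two end nodes, and only the links with which it shares an end node.
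\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a lane of gap $i$, and suppose $i\ge1$.
All vertices of $Y_{i+1}$ have positions greater than $i$, because $Y_{i+1}$ is either $B$ or a connected set that contains $z_{i+1}$ and avoids $Z_i$.
The connected set $N^3[M]$ meets $Y_{i+1}$ and avoids $Z_i$, so its positions are greater than $i$ too.
Symmetrically, they are less than $i+1$ if $i<q$.
Thus $N^3[M]$ has positions in $[i,i+1]$ and meets no ball.
The two lanes of one gap are at distance at least $5$, so item~2 follows.

The vertices of a link of gap $i$ outside $Z_i\cup Z_{i+1}$ form a subpath.
This subpath either meets a lane of the gap, or is adjacent to both $Z_i$ and $Z_{i+1}$.
In both cases its vertices have position $i+\frac12$, which completes item~1.

By item~2, the hulls are pairwise anticomplete.
By item~1 and the definition of a long gap, a link touches $Z_j$ only if it ends at $z_j$.
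Suppose that two sets, each a link or the hull of a lane, touch and belong to different gaps.
By item~1 these are gaps $j-1$ and $j$ for some $j$, and both sets touch $Z_j$.
Hence both are links ending at $z_j$.

It remains to consider a single long gap, with lanes $M$ and $M'$.
Its links at different centers lie in sets $Y_i$ and $Y_{i+1}$ that are anticomplete.
Suppose that a vertex $v$ of the link between $M$ and $z_j$ lies in $N^2[M']$.
Then $\dist(v,z_j)\ge D-2$, so $v\in N^2[M]$, contrary to item~2.
\end{proof}

The only nodes that separate the terminals in $K$ are the centers.
We now define the detours that bypass them.
A \emph{connector at a center} $z_i$ is a shortest path from $z_i$ to a vertex of $Z_i$.
We also call it a \emph{center connector}; it has at most $r+1$ vertices, all of position $i$.
A \emph{connector at a lane} $M$ is a single vertex of $N[M]$.
An \emph{ear} $E$ consists of
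\begin{itemize}
\item a connected set $V(E)$ that is anticomplete to $H$, called its \emph{body},
\item two nodes $x$ and $y$ with $\pi(x)<\pi(y)$, called its \emph{left} and \emph{right ends}, and
\item for each end that is not a terminal, a connector at that end that touches $V(E)$.
\end{itemize}
If an end is a terminal, we require the body to meet that terminal.
The ear \emph{covers} the integers $i$ with $\pi(x)<i<\pi(y)$.

A \emph{system} is a set of ears in which no body touches a connector of another ear, unless this connector is at a lane that is an end of both ears.
A system is \emph{minimal for $[h]$} if its ears cover $[h]$ and those of no proper subset do.
In that case each ear covers an element of $[h]$ that no other ear covers.
We list the ears as $E_1,\ldots,E_m$ so that these elements are $i_1<\cdots<i_m$.
The ends $x_j,y_j$ of $E_j$ then satisfy
\begin{equation}
\label{eq:order}
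i_{j-1}\le\pi(x_j)<i_j<\pi(y_j)\le i_{j+1},
\end{equation}
where inequalities with an undefined index are omitted.
In particular, each center is an end of at most two ears, and $y_m$ is the only end that can have position greater than $h$.

The bodies in a system may touch each other.
The next lemma shows that this does no harm.

\begin{lemma}
\label{lem:extract}
If some system covers $[q]$, then $G$ has two anticomplete $(A,B)$-paths.
\end{lemma}
\begin{proof}
Take such a system with the fewest ears, listed as in~\eqref{eq:order}.
Suppose that $V(E_j)$ touches $V(E_l)$, where $j<l$.
Replace $E_j,\ldots,E_l$ by one ear with body $V(E_j)\cup V(E_l)$, with the left end and connector of $E_j$, and with the right end and connector of $E_l$.
By~\eqref{eq:order}, the ears still cover $[q]$.
They could fail to form a system only if one of the other remaining ears had an end at a lane equal to $y_j$ or $x_l$.
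Such a lane has position strictly between $i_j$ and $i_l$, whereas the ends of those ears have positions at most $i_j$ or at least $i_l$.
So we have found a system with fewer ears, a contradiction.
Hence the bodies are pairwise anticomplete.

Add to $K$ an edge between the two ends of each ear.
No lane separates the terminals, because its gap has a second lane.
No center $z_i$ separates them either: the nodes of position less than $i$ are connected in $K$, so are the nodes of position greater than $i$, and an ear joins these two sets.
Thus there are two internally disjoint paths between the terminals.
This is clear if an ear joins the terminals directly, and follows from Menger's theorem otherwise.

For each of the two paths, take the union of its internal nodes, all connectors of the system at these nodes, and the links and bodies that correspond to its edges.
This set is connected and meets both $A$ and $B$.
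The two sets are anticomplete.
Indeed, a node and its connectors lie in the hull of the node, so Lemma~\ref{lem:frame} handles all pairs of parts that do not include a body.
A body is anticomplete to the frame, to the other bodies, and to the connectors of the system at all nodes other than its own ends.
Each of the two sets contains an $(A,B)$-path, as required.
\end{proof}

We will build the system from ears of a special form.
An ear is \emph{tidy} if its body is a path and the following holds whenever a vertex $v$ of the body lies in $N^2[M]$ for a lane $M$: either $v$ is the first vertex and $M$ is the left end, or $v$ is the last vertex and $M$ is the right end.
For a set of tidy ears, the condition in the definition of a system needs to be checked only for center connectors.

\begin{lemma}
\label{lem:ear}
Let $s$ and $i$ be integers with $0\le s<i\le\min(s+3,q)$, and let $X\subseteq V(G)$ with $|X|\le11(r+1)$.
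There is a tidy ear $F$ covering $i$ such that
\begin{enumerate}
\item $V(F)$ is anticomplete to $X$,
\item $V(F)$ meets $Z_i$ and has all its positions in $[s,s+5]$, and
\item if the left end of $F$ is a center then it is $z_s$, and if the right end is a center then it is $z_{s+5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H'$ be the union of the links of those of the gaps $s-1,\ldots,s+5$ that exist.
We have $|X\cup H'|\le11(r+1)+28(D+1)\le c$.
By~\eqref{eq:large}, some $(A,B)$-path $Q$ is anticomplete to $X\cup H'$.
Let $t=\min(s+5,q+1)$, and put
\[L=Z_s\cup\bigcup_{s<\pi(M)<i}N^2[M],\qquad R=Z_t\cup\bigcup_{i<\pi(M)<t}N^2[M],\]
where $M$ ranges over lanes.
By Lemma~\ref{lem:frame}, the positions of $L$ lie in $[s,i)$ and those of $R$ lie in $(i,t]$.
The path $Q$ meets both $Z_s$ and $Z_t$.
Let $V(F)$ be a minimal subpath of $Q$ that meets both $L$ and $R$, oriented from $L$ to $R$.
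It meets $Z_i$, and its interior avoids $Z_s\cup Z_t$, so its positions lie in $[s,t]$.
In particular, it avoids $N^2[M]$ for all lanes $M$ that do not appear in $L$ or $R$, and it is anticomplete to all links outside $H'$.

Suppose that the first vertex lies in $N^2[M]$ for a lane $M$, which is then unique.
The second vertex does not lie in $N^2[M]$, so the first one has distance exactly two from $M$.
We take $M$ as the left end, and a neighbor of the first vertex in $N[M]$ as its connector.
Otherwise the first vertex lies in $Z_s$.
We then take $A$ as the left end if $s=0$.
If $s>0$, we take $z_s$, with a shortest path to the first vertex as its connector.
The right end is chosen symmetrically.
The body is anticomplete to all lanes and links, so $F$ is an ear, and it is tidy by construction.
\end{proof}

We also need to be able to end a system early at a given connector.

\begin{lemma}
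\label{lem:reend}
Let $\Sigma$ be a system of tidy ears that is minimal for $[h]$.
Let $\delta$ be a connector at a center $z_j$ with $j>h$, and suppose that $\delta$ touches a body of $\Sigma$.
Then there is a system $\Sigma'$ of tidy ears covering $[j-1]$ such that
\begin{enumerate}
\item each body of $\Sigma'$ is contained in a body of $\Sigma$, and
\item each center connector of $\Sigma'$ is either $\delta$ or a connector of $\Sigma$ of position at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
List $\Sigma$ as in~\eqref{eq:order}, and let $E_l$ be the first ear whose body touches $\delta$.
Cut its body off after the first vertex that lies in $N[\delta]$, and make $z_j$ its right end, with connector $\delta$.
The new last vertex lies in $N[Z_j]$, so by Lemma~\ref{lem:frame} the new ear is tidy.
Let $\Sigma'$ consist of this ear and $E_1,\ldots,E_{l-1}$.
It is a system by the choice of $l$.
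By~\eqref{eq:order}, the ears $E_1,\ldots,E_{l-1}$ cover all positive integers up to $\pi(x_l)$, and all ends other than $z_j$ have position at most $h$.
The new ear covers the rest of $[j-1]$.
\end{proof}

The following lemma is the main step.
It covers the centers three at a time.
The prescribed set $\gamma$ keeps room for the connector at which the next ear will start.

\begin{lemma}
\label{lem:sweep}
Let $s\ge0$ be a multiple of $3$, and let $\gamma$ be a set of at most $r+1$ vertices, all of position $s$.
There is a system of tidy ears covering $[\min(s,q)]$ such that
\begin{enumerate}
\item all bodies are anticomplete to $\gamma$ and have all their positions at most $s+2$, and
\item no center of position $s$ or $s+1$ is an end of an ear.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s=0$, take the empty system.
Assume the statement for $s$ and all $\gamma$.
We prove it for $s+3$ and a given set $\gamma^*$.

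Call a system of tidy ears \emph{admissible} if it satisfies items~1 and~2 for $s+3$ and $\gamma^*$.
Every system given by the induction hypothesis is admissible, because its bodies, and therefore its center connectors, have positions at most $s+2$.
Let $i\le q+1$ be largest such that some admissible system $\Sigma_0$ covers $[i-1]$.
We may suppose, for a contradiction, that $i\le\min(s+3,q)$.
Then $i>s$, and
\begin{equation}
\label{eq:max}
\text{no admissible system covers $[i]$.}
\end{equation}

Choose $\Sigma_0$ minimal for $[i-1]$.
Its center connectors of position at least $s$ have positions $s$, $s+1$, $s+2$, or $s+5$, so there are at most eight of them.
Let $X_0$ be their union with $\gamma^*$, so $|X_0|\le9(r+1)$.
A \emph{candidate} is an ear that satisfies the conclusion of Lemma~\ref{lem:ear} for $s$, $i$, and $X_0$.
By that lemma, for any two center connectors there is a candidate whose body is anticomplete to both.

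\medskip\noindent
\emph{Step 1: The left end of every candidate is the center $z_s$.}
Let $F$ be a candidate whose left end is not a center.
Its body is anticomplete to all center connectors of $\Sigma_0$, since they lie in $X_0$ or have position at most $s-1$.
By~\eqref{eq:max}, $\Sigma_0\cup\{F\}$ is not a system.
The only possible reason is that $F$ has a connector at the center $z_{s+5}$ that touches a body of $\Sigma_0$.
But then Lemma~\ref{lem:reend} turns $\Sigma_0$ into an admissible system covering $[s+4]$, again contradicting~\eqref{eq:max}.

\medskip
For an ear $E$, let $\Gamma(E)$ be the set of \emph{all} connectors at $z_{s+1}$ that touch $V(E)$.
As $G$ is finite, we can choose a candidate $F$ with $|\Gamma(F)|$ minimum.
Let $\gamma$ be its connector at $z_s$.
Let $\Sigma$ be a system given by the induction hypothesis for $s$ and $\gamma$, chosen minimal for $[s]$, and put $\Gamma(\Sigma)=\bigcup_{E\in\Sigma}\Gamma(E)$.
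We will use two consequences of the bounds on positions.
The bodies of $\Sigma$ are anticomplete to every connector at $z_{s+5}$.
The body of any candidate is anticomplete to every center connector of $\Sigma$ of position at most $s$, since $\Sigma$ has none of position exactly $s$.

\medskip\noindent
\emph{Step 2: The last ear of $\Sigma$ ends at the center $z_{s+2}$, and $i\ge s+2$.}
The ears of $\Sigma\cup\{F\}$ cover $[i]$, so by~\eqref{eq:max} they do not form a system.
The bodies of $\Sigma$ are anticomplete to the center connectors of $F$.
Hence $V(F)$ touches a center connector $\varepsilon$ of $\Sigma$, necessarily at $z_{s+2}$.
By~\eqref{eq:order}, $\varepsilon$ belongs to the last ear and is the only center connector of $\Sigma$ of position greater than $s$.
Thus the admissible system $\Sigma$ covers $[s+1]$, which gives $i\ge s+2$.

\medskip\noindent
\emph{Step 3: $\Gamma(\Sigma)\subseteq\Gamma(F)$.}
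Suppose that $\delta\in\Gamma(\Sigma)\setminus\Gamma(F)$.
Apply Lemma~\ref{lem:reend} to $\Sigma$ and $\delta$, obtaining a system $\Sigma'$ that covers $[s]$.
Its only center connector of position greater than $s$ is $\delta$, which is anticomplete to $V(F)$.
Its bodies are still anticomplete to the center connectors of $F$.
So $\Sigma'\cup\{F\}$ is an admissible system covering $[i]$, contrary to~\eqref{eq:max}.

\medskip
The body of $F$ touches $Z_s$ and meets $Z_i$, so it meets $Z_{s+1}$.
Hence there is some $\delta_0\in\Gamma(F)$.
Let $F'$ be a candidate whose body is anticomplete to $\delta_0$ and to $\varepsilon$.

\medskip\noindent
\emph{Step 4: $\Gamma(F')\subseteq\Gamma(\Sigma)$.}
Suppose that $\delta\in\Gamma(F')\setminus\Gamma(\Sigma)$.
By Step~1, the left end of $F'$ is $z_s$.
Let $F''$ be the ear with the same body and the same right end and connector as $F'$, but with left end $z_{s+1}$ and left connector $\delta$.
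It is tidy and covers $s+2,\ldots,i$.
Its body is anticomplete to $\varepsilon$, and thus to all center connectors of $\Sigma$.
Its center connectors are anticomplete to all bodies of $\Sigma$.
Since $\Sigma$ covers $[s+1]$, the set $\Sigma\cup\{F''\}$ is an admissible system covering $[i]$, contrary to~\eqref{eq:max}.

\medskip
Steps~3 and~4 give $\Gamma(F')\subseteq\Gamma(F)$, while $\delta_0\in\Gamma(F)\setminus\Gamma(F')$.
This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
If~\eqref{eq:large} fails, we have the required set $X$.
Otherwise, apply Lemma~\ref{lem:sweep} with $\gamma=\emptyset$ and a multiple $s$ of $3$ with $s\ge q$.
This gives a system covering $[q]$, and Lemma~\ref{lem:extract} gives two anticomplete $(A,B)$-paths.
\end{proof}

\section{Graphs of bounded degree}
The consequences stated in Theorem~\ref{the:degree} now follow directly.

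\begin{proof}[Proof of Theorem~\ref{the:degree}]
By Theorem~\ref{the:main}, there is an $(A,B)$-separator $N[X]$ with $|X|\le c$.
Each of the $t$ paths meets $N[x]$ for some $x\in X$, so one of these neighborhoods meets at least $t/c$ of them.
Moreover, $|N[X]|\le c(\Delta+1)$.
\end{proof}

The dependence on $\Delta$ cannot be improved.
If $G=K_{\Delta+1}$ and $A=B=V(G)$, then no two paths are anticomplete and the only separator is $V(G)$.

\section{Infinite graphs}
\label{sec:infinite}
We finish with Theorem~\ref{the:infinite}.
In the construction, the neighborhoods of the possible detours form an infinite strictly decreasing chain, so the minimal choice made in Lemma~\ref{lem:sweep} is not available.

\begin{proof}[Proof of Theorem~\ref{the:infinite}]
Let $n=m+3$.
The graph $G_m$ has vertices $u_{t,j}$ and $v_{t,j}$ for $t\in[n]$ and integers $j\ge1$.
We call $t$ the \emph{column} and $j$ the \emph{index} of these vertices.
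In each column $t$, the vertices $u_{t,j}$ form a clique, and $u_{t,i}$ is adjacent to $v_{t,j}$ exactly when $i\ge j$.
Between columns we add the edges $v_{t,j}v_{t+1,j}$, except for $v_{1,j}v_{2,j}$ when $j$ is odd and $v_{n-1,j}v_{n,j}$ when $j$ is even.
Let $A$ be column $1$ and let $B$ be column $n$.
Note that every neighbor of $v_{t,j}$ has index at least $j$.

Let $X$ have at most $m$ vertices.
Choose a column $t$ with $2\le t\le n-1$ that is disjoint from $X$, and an even $j$ greater than all indices in $X$.
Then
\[v_{1,j},\ldots,v_{t,j},\ u_{t,j+1},\ v_{t,j+1},\ldots,v_{n,j+1}\]
is an $(A,B)$-path.
Each vertex in its closed neighborhood has index at least $j$ or lies in column $t$.
So the path avoids $N[X]$.

Suppose that $P_1$ and $P_2$ are anticomplete $(A,B)$-paths.
Each of them meets every column, and because of the omitted edges each contains a $u$-vertex.
Let $u_{t,i}$ be a $u$-vertex of largest index in $P_1\cup P_2$, say in $P_1$.
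A vertex of $P_2$ in column $t$ is distinct from and nonadjacent to $u_{t,i}$, so it is $v_{t,j}$ for some $j>i$.
Follow $P_2$ from $v_{t,j}$ to a nearest $u$-vertex.
The $v$-vertices on the way all have index $j$, so this $u$-vertex has index at least $j$.
This contradicts the choice of $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahjkw}
S.~Albrechtsen, T.~Huynh, R.~W. Jacobs, P.~Knappe, and P.~Wollan.
A Menger-type theorem for two induced paths.
\emph{SIAM J. Discrete Math.}, 38(2):1438--1450, 2024.

\bibitem{bienstock}
D.~Bienstock.
On the complexity of testing for odd holes and induced odd paths.
\emph{Discrete Math.}, 90:85--92, 1991. Corrigendum: 102:109, 1992.

\bibitem{cmprr}
J.~Czy\.zewska, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski.
Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond.
arXiv:2607.07697, 2026.

\bibitem{cmpr}
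J.~Czy\.zewska, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
What remains of the planar induced minor conjectures?
arXiv:2611.09627, 2026.

\bibitem{gartland}
P.~Gartland.
\emph{Quasi-Polynomial Time Techniques for Independent Set and Beyond in Hereditary Graph Classes}.
PhD thesis, University of California, Santa Barbara, 2023.

\bibitem{gkl}
P.~Gartland, T.~Korhonen, and D.~Lokshtanov.
On induced versions of Menger's theorem on sparse graphs.
arXiv:2309.08169, 2023.

\bibitem{gp}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces.
arXiv:2305.07456, 2023.

\bibitem{hnst}
K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte.
On an induced version of Menger's theorem.
\emph{Electron. J. Combin.}, 31(4):P4.28, 2024.

\bibitem{hj}
R.~Hickingbotham and G.~Joret.
An induced $A$-path theorem.
arXiv:2512.17232, 2025.

\bibitem{menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
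\emph{Fund. Math.}, 10:96--115, 1927.

\bibitem{nss1}
T.~Nguyen, A.~Scott, and P.~Seymour.
A counterexample to the coarse Menger conjecture.
\emph{J. Combin. Theory Ser. B}, 173:68--82, 2025.

\bibitem{nss4}
T.~Nguyen, A.~Scott, and P.~Seymour.
Asymptotic structure. IV. A counterexample to the weak coarse Menger conjecture.
arXiv:2508.14332, 2025.

\bibitem{pyz}
C.~Pohoata, K.~Yang, and S.~Zhang.
Colorful Helly via induced matchings.
Preprint, 2025.

\end{thebibliography}

\end{document}
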